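\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{{\cal N}}
\newcommand{\HH}{{\cal H}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\kp}{\kappa}
\newcommand{\Lm}{\Lambda}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Domains of $\NN=1$ vacua for any number of cuts,\\
with flavors, and for all classical gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The vacua of an $\NN=2$ gauge theory deformed to $\NN=1$ fall into domains,
the irreducible components of the locus where the Seiberg-Witten curve
factorizes. I classify these domains for asymptotically free unitary,
orthogonal and symplectic theories of any rank, with any number of cuts and
with fundamental flavors whose masses have arbitrary multiplicities. For
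$U(N_c)$ a complete invariant consists of the orders of vanishing of the
characteristic polynomial at the masses, an index $t$, and the regularized
integrals of a meromorphic 1-form from infinity to the branch points, taken
modulo $2t$. This gives closed formulas for the number of domains and, in the
theory without flavors, all the dual descriptions within each domain.
\end{abstract}

\section{Introduction}

An $\NN=2$ gauge theory deformed by a superpotential for the adjoint field is
one of the few four-dimensional systems whose phases can be studied exactly.
Its vacua sit where the Seiberg-Witten curve \cite{SW} factorizes. As the
superpotential is varied they sweep out a finite number of domains, and a
single domain may have semiclassical limits with different unbroken gauge
groups.

Cachazo, Seiberg and Witten \cite{CSW} found the two-cut domains of the
$U(N_c)$ theory for $N_c\leq 6$. To tell them apart they used a confinement
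index and the distribution of the double roots between the two factors of the
curve. Janik \cite{FACT,TALK} solved the two-cut factorization problem in theta
functions and tabulated the number of domains for $N_c\leq 22$ by generating
orbits of three discrete labels. He asked for a geometric understanding of all
three labels, and for extensions to higher genus, to fundamental matter and to
orthogonal and symplectic groups.

Later Ferrari \cite{FERRARI} identified phases with irreducible components,
computed all of them for $N_c\leq 7$, and proved that Higgs and confining
vacua are connected when there are flavors with independent masses. The
strongest general result is that of Bogatyr\"ev and Gendron \cite{BG} on the
Pell-Abel equation $P^2-DQ^2=1$. They showed that, up to affine changes of
variable and the sign of $P$, the primitive solutions with given degrees of $P$
and $D$ form one connected family for each allowed splitting of $\deg D$
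between $P=1$ and $P=-1$. This settles the $U(N_c)$ theory without flavors if
domains related by shifts of the $\theta$ angle are identified. For equal
masses and for the other classical groups there are maps relating different
ranks and many explicit examples \cite{BFHN,AO,AFO}, but I know of no
classification.

In this paper I give such a classification. All these theories reduce to one
problem about rational functions with poles of arbitrary orders, a fixed
normalization at infinity and marked branch points. Theorem~\ref{t.main}
solves this problem. The theorem of \cite{BG} is its special case with a single
pole and with the normalization and marking forgotten. The proof is
independent of \cite{BG}. It uses the classical action of braids on the
monodromy of a branched covering \cite{LZ}. (Coverings with two special fibres
were treated in this way in \cite{WAJ}; ours have three. Rigid coverings were
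related to $\NN=1$ vacua in \cite{ACD}.)

The paper is organized as follows. Section 2 translates factorization into a
problem about rational functions. In section 3 I define the discrete labels and
state the classification, which is proved in section 4. Section 5 applies it to
the domains and dual descriptions of $U(N_c)$ theories, and section 6 to the
other classical groups. A summary and some open questions end the paper.

\section{$\NN=1$ vacua and rational functions}

Consider the $U(N_c)$ theory with $N_f<2N_c$ flavors, which have $\ell\geq0$
distinct masses $m_a$ with multiplicities $f_a$. Its curve is
\begin{equation}
y^2=P(x)^2-4\Lm^{2N_c-N_f}U(x),\qquad U(x)=\prod_{a=1}^{\ell}(x-m_a)^{f_a},
\end{equation}
where $P$ is monic of degree $N_c$. As in \cite{TALK} the scale is held fixed,
and we set $\Lm=1$. The only physical input that we need is that vacua with
$n$ cuts correspond to factorizations \cite{CSW,BFHN}
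\begin{equation}
\label{e.fact}
P^2-4U=F_{2n}(x)\,H_{N_c-n}(x)^2
\end{equation}
with $F$ and $H$ monic of the indicated degrees. The masses are couplings in
the tree-level superpotential and vary with it, but their multiplicities are
kept fixed. Let $Z_n$ be the variety of all $(P,m_1,\ldots,m_\ell)$, with
distinct $m_a$, for which (\ref{e.fact}) holds. A {\em domain} is an
irreducible component of $Z_n$. Different domains may touch where the curve
degenerates further. We take $1\leq n\leq N_c$. (For $n=0$ the solutions are
simply $P=A+U/A$, with $A$ a monic divisor of $U$ of degree $N_c$.)

\subsection*{Functions with few critical values}

Let $\kp=(\kp_0,\kp_1,\ldots,\kp_p)$ be positive integers and put
\[
M=\kp_0+\ldots+\kp_p,\qquad K=\gcd(\kp_0,\ldots,\kp_p).
\]
A rational function $R$ has {\em type} $\kp$ if $R=x^{\kp_0}+\ldots$ at
infinity and its finite poles, which are labelled, have orders
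$\kp_1,\ldots,\kp_p$. Its degree is $M$. Let $\HH(\kp,n)$ be the space of such
functions with the following properties:
\begin{itemize}
\item exactly $2n$ solutions $e_1,\ldots,e_{2n}$ of $R=\pm2$ are simple, and
all the others are double;
\item the critical points with $R\neq\pm2,\infty$ are simple and have distinct
critical values.
\end{itemize}
We call the $e_j$ {\em branch points}, as they are the branch points of
$\sqrt{R^2-4}$. The critical values other than $\pm2,\infty$ are called
{\em free}.

\begin{lemma}
\label{l.dim}
A function in $\HH(\kp,n)$ has $r=n+p-1$ free critical values, and
$\HH(\kp,n)$ is empty or a complex manifold of dimension $n+p$. The remaining
functions of type $\kp$ with $2n$ points of odd multiplicity over $\pm2$ form a
set of smaller dimension.
\end{lemma}

\begin{proof}
Let $R$ have $z$ distinct points over $\pm2$, of which $2n$ have odd
multiplicity. Then $z\leq M+n$, with equality exactly when all multiplicities
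are at most two. By the Riemann-Hurwitz formula the ramification over the free
critical values is
\[
(2M-2)-(M-p-1)-(2M-z)=z-M+p-1\leq r .
\]
So there are at most $r$ free critical values, and exactly $r$ if and only if
$R\in\HH(\kp,n)$. By Riemann's existence theorem \cite{LZ} the critical values
determine $R$ up to translations of $x$ and finitely many choices, and
$\HH(\kp,n)$ modulo translations is a finite unbranched covering of the space
of $r$-element subsets of $\CC\setminus\{\pm2\}$.
\end{proof}

\subsection*{From curves to functions}

To a point of $Z_n$ we attach
\begin{equation}
\label{e.R}
R=\frac{P^2}{U}-2,\qquad \rho_a={\rm ord}_{m_a}P .
\end{equation}
The $\rho_a$ are the usual labels of the `$r$-branches' \cite{BFHN}. When
$0\leq\rho_a\leq f_a/2$, the type of $R$ is
\begin{equation}
\label{e.kappa}
\kp_0=2N_c-N_f,\qquad \kp_a=f_a-2\rho_a ,
\end{equation}
with the vanishing entries omitted.

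\begin{lemma}
\label{l.red}
The domains of $Z_n$ correspond bijectively to the choices of integers
$0\leq\rho_a\leq f_a/2$ together with a connected component of $\HH(\kp,n)$ on
which $R(e_j)=2$ for all $j$.
\end{lemma}

\begin{proof}
Equation (\ref{e.fact}) imposes $2N_c$ conditions on the $2N_c+n+\ell$
parameters $(P,m,F,H)$, and forgetting $F,H$ is a finite map. Hence every
domain has dimension at least $n+\ell$.

The points of odd multiplicity of $R$ over $\pm2$ are exactly the roots of odd
order of $P^2-4U$. This is clear away from the masses. At $m_a$ there are three
cases. If $2\rho_a<f_a$, then $R$ has a pole and $P^2-4U$ has even order. If
$2\rho_a=f_a$, then $R\neq-2$ and the orders of $R-2$ and $P^2-4U$ have the
same parity. If $2\rho_a>f_a$, then $R+2$ has order $2\rho_a-f_a$ and $P^2-4U$
has order $f_a$.

Let $2n'\leq 2n$ be the number of these points. By Lemma~\ref{l.dim}, $R$
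depends on at most $n'+p$ parameters. Each of the $\ell-p$ masses which is not
a pole adds one more, unless $R(m_a)=\pm2$. The total is at most $n'+\ell$. It
reaches $n+\ell$ only if $R\in\HH(\kp,n)$ and $R(m_a)\neq\pm2$ for all $a$. In
that case $2\rho_a\leq f_a$ and all zeros of $R+2$ are double.

Conversely, if $R\in\HH(\kp,n)$ and all zeros of $R+2$ are double, then
$(R+2)U$ is the square of a unique monic $P$ of degree $N_c$. So each choice in
the statement gives a connected manifold of dimension $n+\ell$ in $Z_n$. These
manifolds are disjoint and the rest of $Z_n$ has smaller dimension. Their
closures are therefore the domains.
\end{proof}

\section{The discrete labels}

For $R\in\HH(\kp,n)$ define a multivalued function $w$ by
\begin{equation}
R=2\cosh w,\qquad w=\kp_0\log x+o(1)\quad\mbox{as } x\to+\infty .
\end{equation}
Continue $w$ from $+\infty$ to the branch points along simple paths which
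avoid each other and the poles. Since $R(e_j)=\pm2$,
\begin{equation}
\label{e.c}
w(e_j)=\pi i\,c_j,\qquad c_j\in\ZZ,\qquad R(e_j)=2(-1)^{c_j}.
\end{equation}
The monodromy around $e_j$ is $w\to2\pi ic_j-w$, and around a pole it is
$w\to w\pm2\pi i\kp_a$. There is none at a double solution of $R=\pm2$. The
translations in the monodromy group thus form the lattice $2\pi i\,t\,\ZZ$,
where
\begin{equation}
t=\gcd(K,\;c_2-c_1,\ldots,c_{2n}-c_1).
\end{equation}
In particular $t$ does not depend on the paths. A change of path acts on $c_j$
by the maps $c\to2c_i-c$ and $c\to c\pm2\kp_a$, so $c_j$ is well defined
modulo $2t$.

All the $c_j$ have the same residue $k\in\{0,\ldots,t-1\}$ modulo $t$. We call
$(-1)^{(c_j-k)/t}$ the {\em sign} of $e_j$, and we let $s$ be the number of
positive branch points. The triple $(t,k,s)$ carries the same information as
$t$ and the unordered list of the $c_j$ modulo $2t$. It is locally constant on
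$\HH(\kp,n)$, because the $c_j$ are integers and vary continuously.

Without flavors $dw=2\omega$, where $\omega=P'dx/y$ is the 1-form used in
\cite{TALK}. Its periods $N_1$ and $\Delta k$ are half-differences of the
$c_j$. The discrete rescaling of $x$ which defines the third label of
\cite{TALK} shifts all the $c_j$ together. That label is therefore a
noncompact period of the same 1-form. In this case $t/2$ is the confinement
index of \cite{CSW}, and $\{s,2n-s\}$ is the degree partition of \cite{BG}.

\begin{theorem}
\label{t.main}
Let $n\geq1$. Two functions lie in the same connected component of
$\HH(\kp,n)$ if and only if they have the same $(t,k,s)$. The triples which
occur are those with $t\,|\,K$ and $0\leq k<t$ such that
\begin{itemize}
\item[(a)] $s\equiv M/t \pmod 2$, and both $s$ and $2n-s$ lie in $[0,M/t]$;
\item[(b)] if $s=0$ or $s=2n$, then $K/t$ is odd;
\item[(c)] if $n=1$, then $t=K$.
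\end{itemize}
In each component, every permutation of the branch points which preserves
their signs is realized by a closed loop.
\end{theorem}

\section{The solution to the classification problem}

\subsection*{Reduction to $t=1$}

This step is the multiplication map of \cite{CSW,BFHN} read backwards.
Normalize the Chebyshev polynomials by $T_t(2\cosh w)=2\cosh tw$. If $R$ has
labels $(t,k,s)$, the monodromies listed above show that
\begin{equation}
\label{e.cheb}
\tilde R=2\cosh\frac{w-\pi ik}{t}
\end{equation}
is single valued, hence rational, and $R=(-1)^kT_t(\tilde R)$. After a
rescaling of $x$ which depends only on $\kp_0,t,k$, the function $\tilde R$ has
type $\kp/t$. The solutions of $T_t=\pm2$ are the simple points $\pm2$ and the
$t-1$ simple critical points of $T_t$. It follows that
$\tilde R\in\HH(\kp/t,n)$, with the same branch points, the same signs, and
labels $(1,0,s)$.

Conversely, such an $\tilde R$ gives an element of $\HH(\kp,n)$ with labels
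$(t,k,s)$, unless $T_t$ identifies two of its free critical values or sends one
of them to $\pm2$. This excludes a nowhere dense analytic subset. Its removal
changes neither the components nor the permutations realized by loops. It is
therefore enough to prove Theorem~\ref{t.main} for $t=1$. Then $k=0$ and the
sign of $e_j$ is the sign of $R(e_j)$.

\subsection*{Monodromy and braids}

Fix a reference position of the $r$ free critical values, off the real axis,
and a base point near $R=+\infty$. Let $E$ be the set of the $M$ sheets over
the base point. By Riemann's existence theorem, the functions with these
critical values, up to translation of $x$, correspond to {\em tuples}
\[
(\al,\bt,\tau_1,\ldots,\tau_r;*)
\]
up to relabelling of $E$. The monodromies $\al,\bt$ around $2,-2$ satisfy
$\al^2=\bt^2=1$ and have $2n$ fixed points in total. The $\tau_j$ are
transpositions, and together with $\al,\bt$ they act transitively. The product
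$\al\bt\tau_1\cdots\tau_r$, composed from right to left, has labelled cycles of
lengths $\kp_a$. The sheet $*$ belongs to the cycle labelled $0$; it is the one
on which $x\to+\infty$. We call two tuples {\em equivalent} if their functions
lie in the same component.

Put $\psi=\al\bt$ and $\tau=\tau_1$. We may exchange two neighbouring free
critical values, take the first one around the whole segment $[-2,2]$, or take
it around $-2$ alone. These loops give the standard equivalences
\begin{align}
(\tau_j,\tau_{j+1})&\to(\tau_{j+1},\,\tau_{j+1}\tau_j\tau_{j+1}),
\label{e.m1}\\
(\al,\bt,\tau)&\to(\tau\al\tau,\,\tau\bt\tau,\,\tau\psi^{-1}\tau\psi\tau),
\label{e.m2}\\
(\al,\bt,\tau)&\to(\al,\,\tau\bt\tau,\,\tau\bt\tau\bt\tau).
\label{e.m3}
\end{align}
They leave the total product, its labels and $*$ unchanged. The branch points
are the fixed points of $\al$ (positive) and of $\bt$ (negative). They are
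carried along by $\tau$ whenever the involution is conjugated.

Draw a link between two sheets if $\al$ exchanges them, and likewise for $\bt$.
The resulting graph consists of {\em rings} and of exactly $n$ {\em chains}.
The two {\em ends} of a chain are branch points; a chain of one sheet has both
ends on that sheet. The {\em length} of a chain is its number of sheets. It is
even if the ends have equal signs and odd otherwise. On each chain $\psi$ acts
as a single cycle, since the stabilizer of an end in the dihedral group
generated by $\al,\bt$ contains a reflection.

Suppose that $\tau_1=(u\,v)$, with $u,v$ in different components of the graph.
The move (\ref{e.m3}) replaces the links $\{u,\bt u\}$ and $\{v,\bt v\}$ by
$\{u,\bt v\}$ and $\{v,\bt u\}$. If $\bt u=u$ this means that $v$ takes over
the end at $u$, and similarly if $\bt v=v$. We call this move the {\em switch}
at $u,v$.

Rings can always be removed. If there is one, then by transitivity some
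$\tau_j$ joins a ring to a chain. The moves (\ref{e.m1}) bring it unchanged to
the first place, and the switch opens the ring and splices it into the chain.
{\em From now on all tuples are without rings.} A switch between two chains
produces two chains, so it preserves this property.

\subsection*{Moves which preserve the chains}

Let the chains have lengths $L_1,\ldots,L_n$ and put
\[
d=\gcd(K,L_1,\ldots,L_n).
\]
The next lemma is an exact version of the familiar weak coupling monodromy, in
which the vacua of the unbroken factors are permuted by moving the classical
eigenvalues around each other and around the masses (cf.\ \cite{CSW,FERRARI}).

\begin{lemma}
\label{l.weak}
\begin{itemize}
\item[(i)] Every pair $\al,\bt$ on $M$ sheets with $n$ chains and no rings
extends to a tuple.
\item[(ii)] A tuple has a unique coloring $\chi:E\to\ZZ_d$ with $\chi(*)=0$,
$\chi(\psi u)=\chi(u)+1$ and $\chi(\tau_ju)=\chi(u)$ for all $u,j$.
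\item[(iii)] Two tuples with the same $\al,\bt,\chi$ are equivalent, by a path
which takes each end to itself.
\item[(iv)] If $u,v$ lie in different chains and $\chi(u)=\chi(v)$, there is a
tuple with the same $\al,\bt,\chi$ and with $\tau_1=(u\,v)$.
\end{itemize}
\end{lemma}

\begin{proof}
Replace the segment $[-2,2]$ by the single point $0$, reached from the base
point along the positive axis. The data $(\psi,\tau_1,\ldots,\tau_r;*)$
describe a connected covering with total ramification
$(M-n)+r+(M-p-1)=2M-2$. It is therefore a rational function
\begin{equation}
\label{e.G}
G(x)=\prod_{i=1}^n(x-x_i)^{L_i}\prod_{a=1}^p(x-z_a)^{-\kp_a}.
\end{equation}
Such functions are parametrized by $n+p$ distinct labelled points. As in
Lemma~\ref{l.dim}, those with fewer than $r$ distinct critical values in
$\CC^*$ form a subset of smaller dimension. Any other $G$ supplies the
$\tau_j$ and $*$ needed in (i).

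Let $G^{1/d}$ be (\ref{e.G}) with all exponents divided by $d$. On the sheet
$u$ its phase is a $d$-th root of unity $e^{2\pi i\chi(u)/d}$. This $\chi$ has
the properties in (ii), and it is unique by transitivity.

For (iii), choose a sheet $u_i$ in each chain. Following $u_i$ along the
positive axis down to $G=0$ selects one of the $L_i$ directions at $x_i$ along
which $G$ is positive. Functions with such a choice of directions form a finite
covering of the parameter space. We measure changes of the $i$-th direction in
steps of $2\pi/L_i$, and let $\epsilon_i$ be the standard basis of $\ZZ^n$. By
(\ref{e.G}), taking $x_i$ around $x_j$ or around $z_a$ shifts the directions,
up to an overall sign, by $L_j\epsilon_i+L_i\epsilon_j$ or by
$\kp_a\epsilon_i$. So loops realize all shifts in the lattice
\[
\Gamma=\langle\,L_i\epsilon_i,\;\;L_j\epsilon_i+L_i\epsilon_j\ (i\neq j),\;\;
\kp_a\epsilon_i\ (a\geq1)\,\rangle\subset d\,\ZZ^n .
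\]
In fact $\Gamma=d\,\ZZ^n$, as we check after localizing at each prime. Since
$\kp_0=\sum L_i-\sum_{a\geq1}\kp_a$, the number $d$ then equals, up to a unit,
either some $\kp_a$ with $a\geq1$ or some $L_i$. The first case is immediate.
In the second, $\Gamma$ contains $d\epsilon_i$, hence $L_j\epsilon_i$, hence
$L_i\epsilon_j$ for every $j$.

Thus two functions with chosen directions are connected as soon as $G^{1/d}$
has the same phases along these directions. The phases are
$e^{2\pi i\chi(u_i)/d}$, so this applies to our two tuples. Choose a connecting
path on which the $r$ critical values stay distinct. They trace a braid in
$\CC^*$, which is a word in the moves (\ref{e.m1}), (\ref{e.m2}) and their
inverses. Apply the same word to the first full tuple. The move (\ref{e.m2})
relabels by $\tau$ everything that lies over a neighbourhood of the segment, so
$\al$, $\bt$, their ends and the $u_i$ all undergo one common relabelling. Undo
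it. The resulting $(\tau_j;*)$ agree with those of the second tuple up to a
permutation which commutes with $\psi$ and fixes every $u_i$. Such a
permutation is the identity, which proves (iii).

For (iv), the permutation $\psi'=\psi\circ(u\,v)$ has $n-1$ cycles, and $\chi$
increases by one along them. Take a general function (\ref{e.G}) with $n-1$
zeros whose orders are the lengths of these cycles. It completes $\psi'$ by
$\tau_2,\ldots,\tau_r$ and $*$, and its $d$-th root gives a coloring $\chi'$.
Both colorings increase by one along $\psi'$, so a relabelling which rotates
each cycle of $\psi'$ makes $\chi'=\chi$. Then
$(\al,\bt,(u\,v),\tau_2,\ldots,\tau_r;*)$ is the required tuple.
\end{proof}

By (iii) and (iv) we may switch {\em any} two sheets of equal color in
different chains without leaving the component. The number $d$ may change in
the process.

\subsection*{The shortest chain}

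\begin{lemma}
\label{l.short}
For every tuple $t$ divides $d$. Every component with $t=1$ contains a tuple
with $d=1$.
\end{lemma}

\begin{proof}
Since $R=\pm T_t(\tilde R)$, the set $E$ maps equivariantly onto the $t$ sheets
of $\pm T_t$, on which $\psi$ acts as a $t$-cycle. Hence $t$ divides each
$L_i$, and so it divides $d$.

Among all tuples of a given component choose one with a chain $X$ of the
smallest possible length. From $\bt\psi=\psi^{-1}\bt$ it follows that
$\chi(u)+\chi(\bt u)$ takes a constant value $\sigma_Y$ on each chain $Y$. As
$\al=\psi\bt$, we have
\begin{equation}
\label{e.sigma}
\sigma_Y=2\chi(v)\ \mbox{ if }\bt v=v,\qquad
\sigma_Y=2\chi(v)-1\ \mbox{ if }\al v=v\qquad(v\in Y).
\end{equation}
Let $Y\neq X$, let $v$ be a sheet at an end of $Y$, and choose $u\in X$ with
$\chi(u)=\chi(v)$. Cutting the link $\{u,\bt u\}$ divides $X$ into a piece
$X_1$ containing $u$ and a piece $X_2$, which is empty exactly when $\bt u=u$.
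Now switch at $u,v$.
\begin{itemize}
\item If $\bt v=v$, then $X_1$ becomes a chain. Minimality forces $X_2$ to be
empty, so $\bt u=u$.
\item If $\al v=v$, then $X_2\cup\{v\}$ becomes a chain. Minimality forces
$X_1=\{u\}$, so $\al u=u$.
\end{itemize}
In both cases (\ref{e.sigma}) gives $\sigma_Y=\sigma_X$ for the chosen tuple.

So all its chains have the same $\sigma$, and $\chi$ carries $\al,\bt,\tau_j$
to the maps $c\to\sigma+1-c$, $c\to\sigma-c$ and the identity of $\ZZ_d$. This
is the monodromy of $\pm T_d$. Hence $R=\pm T_d(R_1)$ for a rational function
$R_1=2\cosh w_1$, and $w=d\,w_1+{\rm const}$. All translations in the monodromy
of $w$ then lie in $2\pi i\,d\,\ZZ$. Thus $d$ divides $t$, and $t=1$ implies
$d=1$.
\end{proof}

\subsection*{A normal form}

Let $d=1$. By Lemma~\ref{l.weak} the component is then determined by the list
of chains, that is by their lengths and the signs of their ends. Moreover all
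switches between chains are allowed. They give the following rule.

\begin{quote}
Two chains with ends $(e_1,e_2)$ and $(e_3,e_4)$ may be replaced by chains
with ends $(e_1,e_3)$ and $(e_2,e_4)$. The new lengths may be any positive
integers which have the same sum as before and the parities required by the
signs.
\end{quote}

To see this, let the old lengths be $L,L'$, and cut the first chain at a
$\bt$-link or at a negative end. This gives a piece $A_1$ on the side of $e_1$
and a piece $A_2$ on the side of $e_2$. The length of $A_1$ can be any integer
in $[0,L]$ which is odd if $e_1$ is positive and even if it is negative. Cut
the second chain likewise into $A_3,A_4$. Then $|A_1|+|A_3|$ takes every value
of the required parity in $[1,L+L'-1]$. For such a value, either $A_1,A_4$ are
both nonempty or $A_2,A_3$ are. The switch at the sheets of these two pieces
adjacent to the cuts produces $A_1\cup A_3$ and $A_2\cup A_4$.

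We can now show that all tuples with $d=1$ and the same $s$ are equivalent.
For $n=1$ there is only one list of chains, so let $n\geq2$.

If $0<s<2n$, there are two ends of opposite signs in different chains, and the
rule produces a chain of length 1. If $s=0$ or $s=2n$, all lengths are even, so
$K$ is odd, and the rule produces a chain of length 2. In either case we leave
this short chain untouched from now on. It guarantees $d=1$ whatever happens to
the others.

Among the other $n-1$ chains, replace pairs with signs $(++)$ and $(--)$ by two
chains $(+-)$, until no such pair is left. The signs of all chains are now
fixed by $s$. Any two of these $n-1$ chains have a pair of ends of equal sign.
Taking these as $e_2$ and $e_3$, the rule transfers any even amount of length
from one chain to the other, as long as both stay nonempty, and keeps the
signs. We can thus shorten all of them but one to length 1 or 2, and we choose
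the remaining one to be of type $(+-)$ if possible. The resulting list depends
only on $M$, $n$ and $s$. With Lemma~\ref{l.short}, this proves that the labels
determine the component.

Next take a tuple with $d=1$, and ends $e_2,e_3$ of equal sign in different
chains. The rule exchanges them without changing any length, and
Lemma~\ref{l.weak}(iii) closes this path into a loop which transposes $e_2$ and
$e_3$. If two ends of equal sign lie in the same chain, the reflection of that
chain is a relabelling which commutes with $\al,\bt$ and exchanges them. Again
(iii) gives a loop which transposes them. This proves the last statement of the
theorem.

\subsection*{Which labels occur}

Let $t=1$. Condition (a) is necessary because $R=2$ and $R=-2$ each have $M$
solutions counted with multiplicity. If $s=0$ or $s=2n$, all the differences
$c_j-c_1$ are even, which gives (b). If $n=1$, then $L_1=M$ and $d=K$, so
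Lemma~\ref{l.short} gives (c).

Conversely, assume (a)--(c). Take $\min(s,2n-s)$ chains of length 1 and $|n-s|$
chains of length 2, with $s$ positive ends in all. Their total length is
$\max(s,2n-s)$, which by (a) falls short of $M$ by a nonnegative even number.
Add this number to the length of a longest chain. Then $d=1$. Indeed, for
$n\geq2$ either a chain of length 1 remains, or one of length 2 remains and $K$
is odd, while for $n=1$ we have $K=1$. Lemma~\ref{l.weak}(i) completes these
chains to a tuple, and $t=1$ by Lemma~\ref{l.short}. This ends the proof of
Theorem~\ref{t.main}. \qed

\section{Connected domains of $U(N_c)$ vacua}

\subsection*{The number of domains}

By Lemma~\ref{l.red} we need the components on which all the $c_j$ are even.
Let $\bar\nu(L,n)$ be the number of integers $s\equiv L\pmod 2$ such that $s$
and $2n-s$ lie in $[0,L]$. Let $\nu(L,n)$ be the same number with $s=0$ and
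$s=2n$ excluded. Both vanish for $L<n$. For $L\geq n$,
\begin{equation}
\begin{array}{ll}
L\mbox{ odd:} & \nu=\bar\nu=\min(L-n+1,\,n),\\[3pt]
L\mbox{ even:} & \nu=\min(L-n+1,\,n-1),\quad \bar\nu=\min(L-n+1,\,n+1).
\end{array}
\end{equation}

\begin{theorem}
\label{t.un}
A domain of $Z_n$ is determined by the values of $\rho_a$ and $(t,k,s)$ at its
generic point. Given $0\leq\rho_a\leq f_a/2$, put
\[
N_0=N_c-\sum_a\rho_a,\qquad
K=\gcd(2N_c-N_f,\,f_1-2\rho_1,\ldots,f_\ell-2\rho_\ell).
\]
For $n\geq2$ the number of domains with these $\rho_a$ is
\begin{align}
&\sum_{t|K,\;\,tn\leq N_0}t &&\mbox{for odd }K,\label{e.odd}\\
&\sum_{\substack{2h|K\\ K/2h\ {\rm odd}}}h\,\bar\nu\Big(\frac{N_0}{h},n\Big)
+\sum_{\substack{2h|K\\ K/2h\ {\rm even}}}h\,\nu\Big(\frac{N_0}{h},n\Big)
&&\mbox{for even }K.\label{e.even}
\end{align}
For $n=1$ one keeps only the term with $t=K$, respectively $2h=K$.
\end{theorem}

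\begin{proof}
We apply Theorem~\ref{t.main} with $M=2N_0$. Suppose that $t$ is odd. Then all
the $c_j$ are even exactly when $k$ is even and $s=2n$, or $k$ is odd and
$s=0$. This leaves $t$ possibilities. By (b) they require $K$ to be odd, and
(a) becomes $tn\leq N_0$. Suppose instead that $t=2h$. Then all the $c_j$ are
even exactly when $k$ is even. This leaves $h$ values of $k$, and the values of
$s$ allowed by (a) and (b) are counted by $\bar\nu$ or $\nu$. The statement for
$n=1$ is (c).
\end{proof}

If even one mass is nondegenerate, then $K=1$ and the $\rho_a$ alone fix the
domain. For independent masses $Z_n$ is irreducible, in agreement with
\cite{FERRARI}. Degenerate masses can give more domains. For example,
$N_c=N_f=3$ with equal masses, $\rho=0$ and $n=1$ has three. With the mass
shifted to zero they are
\[
P=X^3-3\eta xX,\qquad P^2-4x^3=(X^2-4\eta x)(X^2-\eta x)^2,
\]
where $X=x+{\rm const}$ and $\eta^3=1$.

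Without flavors $K=2N_c$. The number of domains is then $D(N_c,1)=N_c$ and
\begin{equation}
\label{e.pure}
D(N_c,n)=\sum_{h|N_c}h\,\nu(N_c/h,\,n),\qquad n\geq2 .
\end{equation}
For two cuts $\nu(L,2)$ equals 1 for even $L$ and 2 for odd $L\geq3$, and
(\ref{e.pure}) reproduces all twenty entries of the table in \cite{TALK}. For
instance $D(18,2)=1+2\cdot2+3+6\cdot2+9=29$. Some values are listed in table 1.

\begin{table}[t]
\centerline{\begin{tabular}{|c||r|r|r|r|r|r|r|r|r|r|}
\hline
$N_c$ & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12\\
\hline
$n=2$ & 2 & 3 & 2 & 8 & 2 & 7 & 8 & 10 & 2 & 20\\
$n=3$ & 1 & 2 & 3 & 4 & 3 & 6 & 6 & 8 & 3 & 16\\
$n=4$ & 0 & 1 & 2 & 3 & 4 & 5 & 4 & 7 & 4 & 12\\
$n=5$ & 0 & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 5 & 8\\
\hline
\end{tabular}}
\caption{Values of (\ref{e.pure}), which counts the $n$-cut domains of the
$U(N_c)$ theory without flavors.}
\end{table}

One may also let $\Lm$ vary, as in \cite{FERRARI}. A shift of $\theta$ by
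$2\pi$ amounts to the rotation $x\to e^{2\pi i/\kp_0}x$, which shifts all the
$c_j$ by 2. Only the $\rho_a$, $t$ and the unordered pair $\{s,2n-s\}$ survive.
For $U(7)$ without flavors this leaves $1,1,2,2,2,1,1$ phases for
$n=1,\ldots,7$. The total of 10 is the number found in \cite{FERRARI}.

\subsection*{Dual descriptions}

Consider the theory without flavors in a semiclassical limit with unbroken
group $\prod_{i=1}^nU(N_i)$. The cuts are centered at widely separated points
$x_i$, and near each of them $P$ approaches the one-cut solution \cite{DS,CSW}:
\[
P\to(-1)^{k_i}\,T_{N_i}\Big(\frac{x-x_i}{\Lm_i}\Big),\qquad
N_i\log\Lm_i+\sum_{j\neq i}N_j\log(x_i-x_j)=\pi i\,k_i .
\]
The second equation fixes our convention for the integer $k_i$ which, modulo
$N_i$, labels the vacua of $U(N_i)$.

Away from the cuts $w/2$ approaches $\sum_jN_j\log(x-x_j)$. Near the $i$-th cut
we put $x-x_i=\Lm_i(z+1/z)$, and this matches onto $\pi ik_i+N_i\log z$. At the
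two ends $z=\pm1$ the numbers $c_j/2$ are therefore $k_i$ and $k_i+N_i$. Being
integers, they receive no corrections. Hence $t=2h$ with
\begin{equation}
h=\gcd(N_1,\ldots,N_n,\;k_2-k_1,\ldots,k_n-k_1),
\end{equation}
and Theorem~\ref{t.un} gives a complete criterion for duality: {\em two
semiclassical vacua with $n$ cuts lie in the same domain if and only if they
have the same $h$ and the same unordered list}
\begin{equation}
\label{e.list}
k_1,\;k_1+N_1,\;\ldots,\;k_n,\;k_n+N_n\pmod{2h}.
\end{equation}
Other branches of the logarithms change $k_i$ by multiples of the $2N_j$, which
affects neither $h$ nor the list.

It follows that for $n\geq2$ the group $\prod U(N_i)$ appears in the domain
$(2h,k,s)$ if and only if $h$ divides every $N_i$ and
\begin{equation}
\#\{i:\ N_i/h\mbox{ is odd}\}\leq\min(s,\,2n-s).
\end{equation}
Indeed, write $k_i=k/2+h\,l_i$. A factor with odd $N_i/h$ contributes one
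branch point of each sign, and any other factor contributes two of sign
$(-1)^{l_i}$. This shows that the condition is necessary. If it holds, we can
choose $l_i\in\{0,1\}$ so as to obtain $s$ positive branch points. We can also
arrange that both values of $l_i$ occur. This is a free choice if some $N_i/h$
is odd, and otherwise it follows from $0<s<2n$. The greatest common divisor is
then exactly $h$.

\section{Orthogonal and symplectic groups}

For the other classical groups of rank $N$, let $x$ be the square of an
eigenvalue of the adjoint scalar $\phi$. Put
$V=x^{f_0}\prod_{a=1}^\ell(x-\mu_a)^{f_a}$, where the $\mu_a$ are the distinct
nonzero squared masses, and let $n_0$ be the number of massless flavors. After
a rescaling the curves of \cite{AS} take the form
\[
\begin{array}{llll}
SO(2N+1): & y^2=x\,(Q^2-4V), & \deg Q=N, & f_0=n_0+1,\\
SO(2N): & y^2=x\,(Q^2-4V), & \deg Q=N, & f_0=n_0+2,\\
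Sp(2N): & y^2=(Q^2-4V)/x, & \deg Q=N+1, & f_0=n_0 .
\end{array}
\]
Here $Q$ is monic, and asymptotic freedom means $\kp_0=2\deg Q-\deg V>0$. For
$Sp(2N)$ there is the constraint $Q(0)^2=4V(0)$. The sign of $Q(0)$ is fixed by
the product of the masses, so both signs occur if there are flavors, while
$Q(0)=2$ if there are none. The $SO(2N)$ curve does not see the sign of
${\rm Pf}\,\phi$, so for this group we classify domains up to the outer
automorphism.

In each case $y^2$ is a polynomial of degree $2N+1$. A domain of genus $g$,
with $1\leq g\leq N$, is an irreducible component of the locus
$y^2=F_{2g+1}H_{N-g}^2$. We put $R=Q^2/V-2$ and $\kp_a=f_a-2\rho_a$ as before.

\begin{theorem}
\label{t.so}
The domains of genus $g$ correspond bijectively to the choices of integers
$0\leq\rho_a\leq f_a/2$ for $a=1,\ldots,\ell$, together with one of the
following.
\begin{itemize}
\item[(A)] An integer $0\leq\rho_0\leq f_0/2$, nonzero for $Sp(2N)$, and a
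component of $\HH(\kp,g)$ with all $c_j$ even. Here $\kp$ has the additional
entry $f_0-2\rho_0$ if this is nonzero.
\item[(B)] For even $f_0$: a component of $\HH(\kp,g+1)$ with all $c_j$ even,
and a choice of one of the signs which occur among its branch points.
\item[(C)] For odd $f_0$: a component of $\HH(\kp,g+1)$ with exactly one odd
$c_j$.
\end{itemize}
\end{theorem}

\begin{proof}
There are $2N+1$ equations for $(N+\ell)+(2g+1)+(N-g)$ parameters, so each
domain has dimension at least $g+\ell$. We repeat the proof of
Lemma~\ref{l.red}, treating $x=0$ as one more mass and removing the
translations. If $Q^2-4V$ has $2n'$ roots of odd order, there are at most
$n'+\ell$ parameters, and one fewer if $R(0)=\pm2$.

If $Q^2-4V$ has even order at $x=0$, then $n'\leq g$. The full dimension
requires $R\in\HH(\kp,g)$ and $R\neq\pm2$ at $0$ and at the $\mu_a$. This is
case (A), with $\rho_0={\rm ord}_0\,Q$. The symplectic constraint excludes
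$\rho_0=0$, since it gives $R(0)=2$ for $f_0=0$ and $Q(0)=0$ otherwise.

If the order at $x=0$ is odd, then $n'\leq g+1$ and $R(0)=\pm2$. The full
dimension requires $R\in\HH(\kp,g+1)$, with a branch point at $0$ and
$R(\mu_a)\neq\pm2$. All zeros of $R+2=Q^2/V$ are then double, except for a
simple zero at the origin when $f_0$ is odd. Conversely, for any such $R$ the
polynomial $(R+2)V$ is the square of a monic $Q$, and $Q(0)^2=4V(0)$. By the
last statement of Theorem~\ref{t.main}, a component with a chosen branch point
is fixed by its labels and the sign of that point. This gives (B) and (C).
\end{proof}

Theorem~\ref{t.main} lists all the components which enter here. Without flavors
the numbers of domains of genus $g$ are
\begin{align}
Sp(2N):&\quad D(N+1,\,g+1),\\
SO(2N+1):&\quad 1+\sum_{\substack{t|2N-1\\ (2g+1)t\leq2N-1}}t\,,\\
SO(2N):&\quad \bar\nu(N,g)+D(N-1,\,g)+2D(N-1,\,g+1).\label{e.so}
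\end{align}
For $Sp(2N)$ only (B) occurs, and each component has branch points of both
signs. Exactly half of the resulting $2D(N+1,g+1)$ families have $Q(0)=2$,
because $Q(x)\to-Q(e^{\pi i/(N+1)}x)$ reverses the sign of $Q(0)$. For
$SO(2N+1)$ the two terms come from (A) with $\kp=(2N-1,1)$ and from (C) with
$\kp=(2N-1)$. For $SO(2N)$ the three terms come from (A) with $\rho_0=0$, from
(A) with $\rho_0=1$, and from (B).

The isomorphisms between algebras of low rank give a check. Both $Sp(4)$ and
$SO(5)$ have two domains of genus one. The middle term of (\ref{e.so})
describes vacua with an additional unbroken $SO(2)$. The other two terms give 3
and 2 domains for $SO(6)$ at $g=1$ and $g=2$, and these are the numbers
$D(4,2)$ and $D(4,3)$ of $SU(4)$.

\section{Summary and outlook}

The domains of $\NN=1$ vacua are distinguished by the integrals of a single
1-form from infinity to the branch points, together with the behaviour of the
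curve at the masses and, for $SO$ and $Sp$, at the origin. I have shown that
there are no further invariants, for any number of cuts and any multiplicities
of the masses. The two-cut table of \cite{TALK} becomes the case $n=2$ of
(\ref{e.pure}), and its identifications of labels are replaced by the criterion
(\ref{e.list}).

Several cases are not covered. I have not treated the conformal theories, nor
the splitting of $SO(2N)$ domains by the sign of the Pfaffian. If several
distinct masses are held fixed instead of varied, a domain might split further.
It would also be interesting to classify the Argyres-Douglas loci inside the
domains, where $R\mp2$ has zeros of higher order and the chains of section 4
become general trees.

\begin{thebibliography}{99}

\bibitem{SW} N.~Seiberg and E.~Witten, Nucl.\ Phys.\ B {\bf 426} (1994) 19,
hep-th/9407087; Nucl.\ Phys.\ B {\bf 431} (1994) 484, hep-th/9408099.

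\bibitem{CSW} F.~Cachazo, N.~Seiberg and E.~Witten, ``Phases of $\NN=1$
supersymmetric gauge theories and matrices,'' JHEP {\bf 0302} (2003) 042,
hep-th/0301006.

\bibitem{FACT} R.~A.~Janik, ``Exact $U(N_c)\to U(N_1)\times U(N_2)$
factorization of Seiberg-Witten curves and $\NN=1$ vacua,'' hep-th/0311093.

\bibitem{TALK} R.~A.~Janik, ``Phases of $\NN=1$ theories and factorization of
Seiberg-Witten curves,'' hep-th/0510116.

\bibitem{FERRARI} F.~Ferrari, ``On the geometry of super Yang-Mills theories:
phases and irreducible polynomials,'' arXiv:0810.0816.

\bibitem{BG} A.~Bogatyr\"ev and Q.~Gendron, ``The space of solvable Pell-Abel
equations,'' arXiv:2306.00884.

\bibitem{BFHN} V.~Balasubramanian, B.~Feng, M.-x.~Huang and A.~Naqvi, ``Phases
of $\NN=1$ supersymmetric gauge theories with flavors,'' hep-th/0303065.

\bibitem{AO} C.~Ahn and Y.~Ookouchi, ``Phases of $\NN=1$ supersymmetric $SO/Sp$
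gauge theories via matrix model,'' JHEP {\bf 0303} (2003) 010, hep-th/0302150.

\bibitem{AFO} C.~Ahn, B.~Feng and Y.~Ookouchi, ``Phases of $\NN=1$ $SO(N_c)$
gauge theories with flavors,'' hep-th/0306068; ``Phases of $\NN=1$ $USp(2N_c)$
gauge theories with flavors,'' hep-th/0307190.

\bibitem{LZ} S.~K.~Lando and A.~K.~Zvonkin, {\em Graphs on Surfaces and Their
Applications}, Springer, 2004, chapters 1 and 5.

\bibitem{WAJ} B.~Wajnryb, ``Orbits of Hurwitz action for coverings of a sphere
with two special fibers,'' Indag.\ Math.\ (N.S.) {\bf 7} (1996) 549.

\bibitem{ACD} S.~K.~Ashok, F.~Cachazo and E.~Dell'Aquila, ``Children's drawings
from Seiberg-Witten curves,'' hep-th/0611082.

\bibitem{DS} M.~R.~Douglas and S.~H.~Shenker, ``Dynamics of $SU(N)$
supersymmetric gauge theory,'' Nucl.\ Phys.\ B {\bf 447} (1995) 271,
hep-th/9503163.

\bibitem{AS} P.~C.~Argyres and A.~D.~Shapere, ``The vacuum structure of $\NN=2$
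super-QCD with classical gauge groups,'' hep-th/9509175.

\end{thebibliography}

\end{document}
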